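\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\hOm}{\widehat{\Omega}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Equivariant formality by conjugation]{Equivariant formality of
twisted generalized complex manifolds by an explicit conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin proved that a Hamiltonian action on a twisted generalized complex
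manifold satisfying the $\dbar\partial$-lemma is equivariantly formal,
by a canonical isomorphism. We give a short proof: we write down an
automorphism of the Cartan complex and check directly that it
conjugates the twisted de Rham differential to the twisted equivariant
differential. The manifold need not be compact, nor the group abelian.
We deduce Kirwan injectivity, and we prove the Duistermaat--Heckman
theorem for twisted generalized Calabi--Yau manifolds by integration by
parts.
\end{abstract}

\maketitle

\section{Introduction}

The generalized complex manifolds of Hitchin \cite{H03} and Gualtieri
\cite{Gua11} include both symplectic and complex manifolds. Lin and
Tolman \cite{LT06} defined Hamiltonian actions on them. When the
structure is twisted by a closed three form $H$, such an action of a
compact connected group $G$ comes with a moment map $\mu$ and an
equivariantly closed extension $H_G$ of $H$. The main result of
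\cite{Lin07} on the resulting twisted equivariant cohomology is the
equivariant formality theorem: under the $\dbar\partial$-lemma there is
a canonical isomorphism of modules
\[
H_G(M,H_G)\cong(\widehat{S\g^*})^G\,\widehat\otimes\,H(M,H).
\]

The proof in \cite{Lin07} quotes a theorem of \cite{Lin06} about a
different differential on polynomial equivariant forms, completes the
cohomology, and transfers the result by $e^{i\mu}$. That theorem rests
in turn on an equivariant Dolbeault complex and on the method of Lin
and Sjamaar \cite{LS03}, who compare the spectral sequences of three
double complexes. A second proof, by Baird and Lin \cite{BL10}, uses
Morse theory, the Thom isomorphism and a maximum principle. It does not
need the $\dbar\partial$-lemma, but it assumes $M$ compact and gives a
non-canonical isomorphism, so neither theorem contains the other.

In this paper we prove the theorem of \cite{Lin07} by showing that the
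two differentials involved are conjugate. With
$\delta=i(\partial-\dbar)$, the twisted equivariant differential is
$D=d_H+A$, where $A=\delta\mu-\mu\delta$. The $\dbar\partial$-lemma
provides a projection $P$ onto representatives of the $d_H$-cohomology,
and a homotopy $h$ which anticommutes with $\delta$. A few lines of
algebra then give
\begin{equation}\label{intro}
D=\Phi\,d_H\,\Phi^{-1},\qquad \Phi=1+Ah-h(1+Ah)^{-1}AP.
\end{equation}
No spectral sequence, auxiliary complex, order-by-order extension of
forms, or comparison of completions is needed. The identity
(\ref{intro}) also gives the canonical equivariant extensions and an
equivariant $d\delta$-lemma.

For completeness we treat the two other theorems announced in the
abstract of \cite{Lin07}. Kirwan injectivity follows from formality and
a localization lemma which we prove, without any generalized geometry
on the fixed point set. The Duistermaat--Heckman theorem follows from
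Stokes' formula on $M$, without quotients or equivariant cohomology.

Several ingredients come from earlier work. The splitting in Lemma
\ref{split} goes back to Deligne, Griffiths, Morgan and Sullivan
\cite{DGMS75}, and the operator $\delta$ is, up to sign, Cavalcanti's
$d^{\J}$ \cite{Ca06}. The expression of $A$ as a commutator was used
for K\"ahler manifolds by Cao and Zhou \cite{CZ99}, and for symplectic
manifolds in \cite{LS03}, which is also the source of the description
of canonical extensions that we use. Operators such as $(1+Ah)^{-1}$
belong to homological perturbation theory; Allday \cite{All04} and
Allday and Puppe \cite{AP04} applied them to equivariant cohomology.
Closest to (\ref{intro}) is a theorem of Dotsenko, Shadrin and Vallette
\cite[Section 2]{DSV12}: the spectral sequence of a multicomplex
degenerates exactly when its differential is conjugate to the leading
term. They obtain a similar formula from degeneration, by homotopy
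transfer. Our contribution is the direct verification of (\ref{intro})
from the $\dbar\partial$-lemma, which makes formality a consequence of
the formula. None of these results is assumed below.

Sections \ref{cartan} and \ref{gc} recall twisted equivariant
cohomology and generalized complex geometry. Section \ref{main} proves
equivariant formality and Kirwan injectivity. Section \ref{dh}, which
is independent of the proofs in Section \ref{main}, proves the
Duistermaat--Heckman theorem.

\section{Twisted equivariant cohomology}\label{cartan}

Let a compact connected Lie group $G$ act on a manifold $M$. Write
$\Omega(M)$ for the complex valued forms, $\Z_2$-graded by parity. The
completed Cartan model and its ring of coefficients are
\[
\hOm_G=\prod_{j\ge0}C^j,\quad C^j=(S^j\g^*\otimes\Omega(M))^G,
\qquad R=(\widehat{S\g^*})^G=\prod_{j\ge0}(S^j\g^*)^G,
\]
and $(d_G\gamma)(\xi)=(d-\iota_{\xi_M})\gamma(\xi)$. Let
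$H_G=H+\alpha$ be an equivariantly closed three form, with
$H\in\Omega^3(M)^G$ and $\alpha\in(\g^*\otimes\Omega^1(M))^G$. In
particular $dH=0$ and $d\alpha^\xi=\iota_{\xi_M}H$. The operators
\[
d_H=d-H\wedge,\qquad D=d_G-H_G\wedge
\]
square to zero on $\Omega(M)$ and on $\hOm_G$ respectively. Their
cohomologies are the {\bf twisted cohomology} $H(M,H)$ and the
{\bf twisted equivariant cohomology} $H_G(M,H_G)$. We put
\[
R\,\widehat\otimes\,H(M,H)=\prod_{j\ge0}(S^j\g^*)^G\otimes H(M,H).
\]
This is the ordinary tensor product when $H(M,H)$ is finite
dimensional. Otherwise the tensor product in \cite{Lin07} has to be
read in this sense, as a trivial circle action already shows.

The operator $d_H$ also acts on each $C^j$. Its cohomology is found by
the usual averaging argument, which we include.

\begin{lemma}\label{average}
There is a natural isomorphism of $R$-modules
$H(\hOm_G,d_H)\cong R\,\widehat\otimes\,H(M,H)$.
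\end{lemma}

\begin{proof}
Since $d\alpha^\xi=\iota_{\xi_M}H$, the Lie derivative $L_{\xi_M}$ is
the anticommutator of $d_H$ and $\iota_{\xi_M}+\alpha^\xi\wedge$.
Integrating along the flow gives $(\exp\xi)^*-1=d_HQ_\xi+Q_\xi d_H$,
where
$Q_\xi=\int_0^1(\exp t\xi)^*(\iota_{\xi_M}+\alpha^\xi\wedge)\,dt$.
Choose a bounded measurable right inverse of $\exp:\g\to G$ and
integrate over $G$. This gives $a-1=d_HQ+Qd_H$, where
$a=\int_Gg^*\,dg$. Hence $H(\Omega(M)^G,d_H)=H(M,H)$.

Now $1\otimes a$ projects $C^j$ onto $(S^j\g^*)^G\otimes\Omega(M)^G$.
It is homotopic to the identity of $C^j$, the homotopy being
$1\otimes Q$ followed by averaging over the diagonal action. So the
$R$-linear inclusion
$\prod_j(S^j\g^*)^G\otimes\Omega(M)^G\subset\hOm_G$ induces the
required isomorphism.
\end{proof}

\section{Generalized complex geometry}\label{gc}

We use the conventions of \cite{Lin07}; see \cite{Gua11} for the basic
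theory. An {\bf $H$-twisted generalized complex structure} is an
orthogonal endomorphism $\J$ of $TM\oplus T^*M$ with $\J^2=-1$, whose
$i$-eigenbundle $L$ is involutive for the $H$-twisted Courant bracket.
The Clifford action $(X+\beta)\cdot\gamma=\iota_X\gamma+\beta\wedge\gamma$
and $\J$ determine a finite grading $\Omega(M)=\bigoplus_k\Gamma(U^k)$,
in which $L$ acts with degree $-1$ and $\bar L$ with degree $1$.
Involutivity gives $d_H=\partial+\dbar$, where $\partial$ and $\dbar$
are anticommuting differentials of degrees $-1$ and $1$. The
{\bf $\dbar\partial$-lemma} is the condition
\[
\ker\partial\cap\im\dbar=\im\partial\cap\ker\dbar=\im\dbar\partial .
\]

\begin{definition}
Two anticommuting odd differentials $d,\delta$ on a $\Z_2$-graded vector
space satisfy the {\bf $d\delta$-lemma} if
\begin{equation}\label{dd}
d\delta\gamma=0\quad\Longrightarrow\quad
d\gamma\in\im d\delta\ \text{ and }\ \delta\gamma\in\im d\delta .
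\end{equation}
\end{definition}

\begin{lemma}\label{delta}
Let $\delta=i(\partial-\dbar)$.
\begin{itemize}
\item[a)] For every function $f$ we have
$\delta f-f\delta=(\J df)\cdot$ as operators on $\Omega(M)$.
\item[b)] If $M$ satisfies the $\dbar\partial$-lemma, then $d_H$ and
$\delta$ satisfy (\ref{dd}).
\end{itemize}
\end{lemma}

\begin{proof}
The components of degrees $-1$ and $1$ of $[d_H,f]=df\cdot$ are
\begin{equation}\label{symbol}
[\partial,f]=\tfrac12(df-i\J df)\cdot,\qquad
[\dbar,f]=\tfrac12(df+i\J df)\cdot .
\end{equation}
This gives a). For b), note that $d_H\delta=2i\dbar\partial$. If
$\dbar\partial\gamma=0$, then $\partial\gamma$ and $\dbar\gamma$ lie in
$\im\dbar\partial$, and so do their linear combinations.
\end{proof}

The following theorem is needed only to supply the
$\dbar\partial$-lemma in the generalized K\"ahler case.

\begin{theorem}[\cite{Gua04}]\label{gualtieri}
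The $\dbar\partial$-lemma holds for each of the two generalized complex
structures of a compact $H$-twisted generalized K\"ahler manifold.
\end{theorem}

\section{The twisted equivariant cohomology of Hamiltonian actions}
\label{main}

\begin{definition}[\cite{LT06,Lin07}]\label{ham}
An action of $G$ preserving $H$ and $\J$ is {\bf Hamiltonian} if there
are an equivariant map $\mu:M\to\g^*$ and a real equivariant one form
$\alpha\in\Omega^1(M,\g^*)$ such that $H_G=H+\alpha$ is equivariantly
closed and $\xi_M+\alpha^\xi-i\,d\mu^\xi$ is a section of $L$ for all
$\xi\in\g$.
\end{definition}

The last condition says that $\J d\mu^\xi=-\xi_M-\alpha^\xi$. Regard
$\mu$ as the multiplication operator $C^j\to C^{j+1}$. Then Lemma
\ref{delta} a) gives
\begin{equation}\label{commutator}
D=d_H+\delta\mu-\mu\delta\qquad\text{on }\hOm_G .
\end{equation}
This reduces the formality theorem to linear algebra.

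\begin{lemma}\label{split}
If $d$ and $\delta$ satisfy (\ref{dd}) on a space $C$, there are an odd
operator $h$ and an even operator $P$ on $C$ such that
\begin{equation}\label{rules}
dh+hd+P=1,\qquad h\delta=-\delta h,\qquad dP=Pd=\delta P=P\delta=0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\Z_2$-graded complements $C=V\oplus\ker d\delta$ and
$\ker d\cap\ker\delta=Z\oplus\im d\delta$. Every $\gamma\in C$ has a
unique expression
\[
\gamma=z+v_0+dv_1+\delta v_2+d\delta v_3,\qquad z\in Z,\quad v_l\in V .
\]
Indeed, $v_0$ is determined by $d\delta v_0=d\delta\gamma$. Then $v_1$
and $v_2$ are determined by $\delta dv_1=\delta(\gamma-v_0)$ and
$d\delta v_2=d(\gamma-v_0)$, which are solvable by (\ref{dd}). The
remainder lies in $\ker d\cap\ker\delta$ and determines $z$ and $v_3$.
Put $P\gamma=z$ and $h\gamma=v_1+\delta v_3$. The identities follow
from $d\gamma=dv_0+d\delta v_2$ and $\delta\gamma=\delta v_0-d\delta v_1$.
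\end{proof}

\begin{proposition}\label{conj}
Let $C=\prod_{j\ge0}C^j$, where each $C^j$ carries differentials
$d,\delta$ satisfying (\ref{dd}). Let $\mu$ be given by even maps
$C^j\to C^{j+1}$, put $A=\delta\mu-\mu\delta$, and suppose that $D=d+A$
squares to zero. Then there is an even automorphism $\Phi$ of $C$, with
$\Phi-1$ raising $j$, such that:
\begin{itemize}
\item[a)] $D\Phi=\Phi d$ and $\delta\Phi=\Phi\delta$;
\item[b)] if $d\varphi=\delta\varphi=0$, then
$\Phi\varphi\in\varphi+\im\delta$, and every $D$-closed element of
$\varphi+\im\delta$ is $D$-cohomologous to $\Phi\varphi$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma \ref{split} to each $C^j$, and define
\[
W=1+Ah,\qquad E=W^{-1}DP,\qquad \Phi=W-hE .
\]
Since $DP=AP$, both $W-1$ and $\Phi-1$ raise $j$. So $W$ and $\Phi$ are
invertible by the geometric series. Both $A$ and $h$ anticommute with
$\delta$, so $W$ commutes with $\delta$. As $DP=\delta\mu P$, we get
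$E=\delta W^{-1}\mu P$, whence
\begin{equation}\label{E}
PE=\delta E=Ed=E\delta=0 .
\end{equation}
In particular $\Phi$ commutes with $\delta$.

By (\ref{rules}) we have $W=Dh+hd+P$, and therefore
\[
DW=Dhd+DP=Wd+DP .
\]
Composing with $E$ on the right gives $WdE=D^2P-DPE=0$. Thus $dE=0$,
and (\ref{rules}) and (\ref{E}) give $E=dhE$. Consequently
$DhE=(dh+Ah)E=WE=DP$, and
\[
D\Phi=DW-DhE=Wd=\Phi d .
\]
This proves a).

If $\delta\varphi=0$, then
$\Phi\varphi-\varphi=\delta(\mu h\varphi+hW^{-1}\mu P\varphi)$. Suppose
also that $d\varphi=0$ and that $\psi\in\varphi+\im\delta$ is
$D$-closed. By a), $\Phi^{-1}(\psi-\Phi\varphi)$ is $d$-closed and
$\delta$-exact, hence $d$-exact by (\ref{dd}). So $\psi-\Phi\varphi$ is
$D$-exact.
\end{proof}

\begin{theorem}[{\bf Equivariant formality}]\label{formality}
Let $(M,\J)$ be an $H$-twisted generalized complex manifold satisfying
the $\dbar\partial$-lemma, with a Hamiltonian action of a compact
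connected Lie group $G$. Then $(\hOm_G,d_H)$ and $(\hOm_G,D)$ are
isomorphic complexes, and there is an isomorphism of
$(\widehat{S\g^*})^G$-modules
\[
(\widehat{S\g^*})^G\,\widehat\otimes\,H(M,H)\cong H_G(M,H_G)
\]
which involves no choices beyond the data of the Hamiltonian action.
\end{theorem}

\begin{proof}
By Lemma \ref{delta} b), $d_H$ and $\delta$ satisfy (\ref{dd}) on
$S^j\g^*\otimes\Omega(M)$. They commute with $G$, so averaging shows
that they satisfy it on $C^j$. By (\ref{commutator}), Proposition
\ref{conj} applies. It gives the isomorphism of complexes $\Phi$, and
hence an isomorphism $\Phi_*:H(\hOm_G,d_H)\to H_G(M,H_G)$. The domain
is identified by Lemma \ref{average}.

By (\ref{rules}), every class in the domain has a representative
$\varphi=P\gamma$ with $d_H\varphi=\delta\varphi=0$. By Proposition
\ref{conj} b), $\Phi_*[\varphi]$ is the class of any $D$-closed element
of $\varphi+\im\delta$. This description does not involve $h$ or $P$,
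so $\Phi_*$ is canonical. For $f\in R$, the element $f\Phi\varphi$ is
$D$-closed and lies in $f\varphi+\im\delta$. So $\Phi_*$ is $R$-linear.
\end{proof}

\begin{corollary}
Under the same hypotheses, $c\mapsto\Phi_*(1\otimes c)$ is a canonical
section of the map $H_G(M,H_G)\to H(M,H)$ given by evaluation at
$0\in\g$. Moreover, $D$ and $\delta$ satisfy the $d\delta$-lemma on
$\hOm_G$.
\end{corollary}

\begin{proof}
The operator $\Phi-1$ raises the polynomial degree, and $\Phi$
conjugates the pair $(d_H,\delta)$ to the pair $(D,\delta)$.
\end{proof}

\begin{remark}
Our isomorphism does not change when a constant is added to $\mu$. The
one in \cite{Lin07} is normalized differently, and it also comes from
Proposition \ref{conj}. Take $2i\partial$ in place of $\delta$. The
proof of Lemma \ref{delta} b) is unchanged, and (\ref{symbol}) gives
\[
d_H+[2i\partial,\mu]=D+i\,d\mu\wedge=e^{-i\mu}De^{i\mu}.
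\]
This is the differential $D_G$ of \cite{Lin06}. If $\Phi'$ is the
resulting automorphism, then $e^{i\mu}\Phi'$ conjugates $d_H$ to $D$.
It sends a form $\varphi$ killed by $\partial$ and $\dbar$ to a
$D$-closed form $e^{i\mu}(\varphi+\partial\gamma)$, which is the
extension constructed in \cite[Section 4]{Lin07}.
\end{remark}

We turn to Kirwan injectivity. The next lemma is the part of the
twisted localization theorem of Hu and Uribe \cite{HU09} that we need.
The proof adapts the classical argument; compare \cite{AB84}.

\begin{lemma}\label{local}
Let a torus $T$ act on a compact manifold $M$, and let $H_T$ be an
equivariantly closed three form. Every class in $H_T(M,H_T)$ which
restricts to zero on $M^T$ is annihilated by a nonzero polynomial on
$\ft$.
\end{lemma}

\begin{proof}
Let $\gamma$ represent the class. Take an invariant tubular
neighborhood $N$ of $M^T$, with retraction $r:N\to M^T\subset N$, and
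let $K$ be the homotopy operator of the radial contraction. Then
$d_TK+Kd_T=1-r^*$ and $r^*K=0$, and $K$ anticommutes with
$r^*H_T\wedge$. So $D_0=d_T-r^*H_T\wedge$ satisfies $D_0K+KD_0=1-r^*$.
With $b=KH_T$ we have $H_T=r^*H_T+d_Tb$, so that $D=e^bD_0e^{-b}$ on
$N$. Hence
\[
e^{-b}\gamma=r^*\gamma+D_0K(e^{-b}\gamma),
\]
and $r^*\gamma$ is $D_0$-exact by hypothesis. Thus $\gamma|_N=D\nu$ for
some $\nu$. Subtracting $D(\chi\nu)$ for an invariant cut-off function
$\chi$, we may assume that $\gamma$ vanishes near $M^T$.

If $m\notin M^T$, some nontrivial character of $T$, with differential
$\ell\ne0$, is trivial on the stabilizer of $m$. It defines an
equivariant map from the orbit of $m$, and so from a tubular
neighborhood of the orbit, to the circle. Pull back the angular form
and cut it off. This gives an invariant one form $\theta$ on $M$ with
$\ell+d_T\theta=0$ near $m$. By compactness, finitely many such pairs
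satisfy
\[
(\ell_1+d_T\theta_1)\wedge\cdots\wedge(\ell_q+d_T\theta_q)\wedge\gamma=0 .
\]
For every $D$-closed $\psi$ we have
$d_T\theta\wedge\psi=D(\theta\wedge\psi)$. Therefore
$\ell_1\cdots\ell_q[\gamma]=0$.
\end{proof}

\begin{theorem}[{\bf Kirwan injectivity}]
Let a torus $T$ act in a Hamiltonian way on a compact $H$-twisted
generalized complex manifold $M$ satisfying the $\dbar\partial$-lemma,
for instance a compact $H$-twisted generalized K\"ahler manifold. Then
the restriction map $H_T(M,H_T)\to H_T(M^T,H_T|_{M^T})$ is injective.
\end{theorem}

\begin{proof}
The generalized K\"ahler case is included by Theorem \ref{gualtieri}.
By Theorem \ref{formality}, $H_T(M,H_T)$ is the module of formal power
series on $\ft$ with coefficients in $H(M,H)$. Multiplication by a
nonzero polynomial is injective on this module. Now apply Lemma
\ref{local}.
\end{proof}

\begin{remark}
Compactness is not written in the statement in \cite{Lin07}, but it is
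used in the proof there. It cannot be omitted: the rotation action on
$\C\setminus\{0\}$ has nonzero equivariant cohomology and no fixed
points.
\end{remark}

\section{The Duistermaat--Heckman theorem for generalized Calabi--Yau
manifolds}\label{dh}

Let $\dim M=2n$. An {\bf $H$-twisted generalized Calabi--Yau structure}
is a twisted generalized complex structure together with a nowhere
vanishing $d_H$-closed form $\rho$ annihilated by $L$. Locally $\rho$
is even or odd, and the lowest degree occurring in $\rho$ at a point is
the {\bf type} at that point. Let $\sigma$ be the anti-automorphism of
$\Omega(M)$ which fixes functions and one forms. Define forms $\psi_j$
of degree $2j$ by
\[
\sigma(\rho)\wedge\bar\rho=\sum_j(-2i)^j\psi_j ,
\]
with $\psi_j=0$ for $j<0$. Then $\psi_n$ is the volume form given by
the Mukai pairing, normalized as in \cite{Lin07}, and we orient $M$ by
it. For $\rho=e^{i\omega}$ one has $\psi_j=\omega^j/j!$.

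The following identities restate an observation of Nitta \cite{Ni07},
extended to the twisted case in \cite{Lin07}.

\begin{lemma}\label{psi}
For a Hamiltonian action, $d\psi_j=0$ and
$\iota_{\xi_M}\psi_j=d\mu^\xi\wedge\psi_{j-1}$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\pm1$ be the parity of $\rho$. We have
$d\rho=H\wedge\rho$ and $\iota_{\xi_M}\rho=\beta\wedge\rho$, where
$\beta=i\,d\mu^\xi-\alpha^\xi$. Since $\sigma=(-1)^{q(q-1)/2}$ in
degree $q$,
\begin{align*}
d\sigma(\rho)&=\varepsilon\,\sigma(d\rho)
  =-\varepsilon\,\sigma(\rho)\wedge H,\\
\iota_{\xi_M}\sigma(\rho)&=-\varepsilon\,\sigma(\iota_{\xi_M}\rho)
  =-\varepsilon\,\sigma(\rho)\wedge\beta .
\end{align*}
By the Leibniz rule, $\Psi=\sigma(\rho)\wedge\bar\rho$ is closed and
$\iota_{\xi_M}\Psi=(\bar\beta-\beta)\wedge\Psi=-2i\,d\mu^\xi\wedge\Psi$.
Compare degrees.
\end{proof}

The theorem of \cite[Section 6]{Lin07} is the case of the next result
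in which the action is free, $O=\ft^*$ and $p=0$. The idea of
expressing the derivatives of the measure through curvature forms is
classical in symplectic geometry; see \cite{DH82,AMW99}.

\begin{theorem}[{\bf Duistermaat--Heckman}]
Let a $k$ dimensional torus $T$ act locally freely and in a Hamiltonian
way on a $2n$ dimensional $H$-twisted generalized Calabi--Yau manifold
$M$, of type at least $p$ everywhere. Suppose that $\mu$ is proper as a
map to a connected open set $O\subset\ft^*$. Then the measure
$\mu_*\psi_n$ on $O$ has a polynomial density of degree at most
$n-k-p$.
\end{theorem}

\begin{proof}
Fix a basis of $\ft$, with contractions $\iota_l$, components $\mu_l$
of the moment map, and coordinate derivatives $\partial_l$ on $\ft^*$.
Choose invariant one forms $\theta^l$ with
$\iota_m\theta^l=\delta^l_m$. The forms $c^l=d\theta^l$ are closed and
are killed by every $\iota_m$. If $c^I$ is a monomial of degree $n-j$
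in the $c^l$, then $\theta^l\wedge c^I\wedge\psi_j$ has degree $2n+1$
and vanishes. Contracting it and using Lemma \ref{psi} gives
\[
\delta^l_m\,c^I\wedge\psi_j
=\theta^l\wedge d\mu_m\wedge c^I\wedge\psi_{j-1}.
\]
Let $f\in C_c^\infty(O)$, so that $f(\mu)$ has compact support.
Multiply by $(\partial_mf)(\mu)$, sum over $m$, and apply Stokes'
formula:
\begin{align*}
\int_M(\partial_lf)(\mu)\,c^I\wedge\psi_j
&=\int_M\theta^l\wedge d\bigl(f(\mu)\bigr)\wedge c^I\wedge\psi_{j-1}\\
&=\int_Mf(\mu)\,c^l\wedge c^I\wedge\psi_{j-1}.
\end{align*}
Iterating, for every multi-index $I$ we obtain
\begin{equation}\label{derivative}
\int_M(\partial^If)(\mu)\,\psi_n=\int_Mf(\mu)\,c^I\wedge\psi_{n-|I|}.
\end{equation}

The generating vector fields are pointwise independent, so
$\iota_1\cdots\iota_k$ is injective on forms of top degree. As $\mu$ is
invariant, Lemma \ref{psi} gives
\[
\iota_1\cdots\iota_k(c^I\wedge\psi_j)
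=\pm\,c^I\wedge d\mu_1\wedge\cdots\wedge d\mu_k\wedge\psi_{j-k},
\]
and $\psi_{j-k}=0$ when $j-k<p$. Hence $c^I\wedge\psi_{n-|I|}=0$
whenever $|I|>n-k-p$. By (\ref{derivative}), all derivatives of the
distribution $\mu_*\psi_n$ of order greater than $n-k-p$ vanish. Since
$O$ is connected, it is a polynomial of degree at most $n-k-p$.
\end{proof}

\end{document}
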